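\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Beyond the weak and strong connectivity regimes]{Relaxation beyond the weak and strong connectivity regimes for the time elapsed neuron network model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of the time elapsed model for a fully connected neuron network. Mischler, Qui\~ninao and Weng proved exponential relaxation when the connectivity $\lambda$ is very small or very large, under a Lipschitz assumption on the firing rate.

For the step function rate $\one_{x>\sigma(s)}$ without delay, we prove exponential relaxation for every $\lambda$ as soon as $s|\sigma'(s)|\le\theta<1$. For a $C^2$ threshold, the condition $s|\sigma'(s)|<1$ is necessary and sufficient for relaxation at all connectivities. For a general rate, which is only monotone or of bounded variation in the activity, and for an arbitrary delay, we prove relaxation for every $\lambda$ outside a set of finite logarithmic measure. This description of the exceptional set is optimal.
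\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The time elapsed model \cite{PPS1,PPS2} describes a large assembly of neurons through the distribution $f(t,\cdot)$ of the time $x\ge0$ since their last discharge. It reads
\begin{subequations}\label{eq:model}
\begin{align}
&\partial_tf+\partial_xf+k(x,\lambda m(t))f=0,\qquad f(0,\cdot)=f_0,\\
&f(t,0)=p(t):=\int_0^\infty k(x,\lambda m(t))\,f(t,dx).
\end{align}
\end{subequations}
Here $k$ is the firing rate, $\lambda\ge0$ is the connectivity and $p$ is the discharge flux. The network activity is
\begin{equation}\label{eq:delay}
m(t)=\int_{[0,\infty)}p(t-y)\,b(dy),
\end{equation}
where the delay distribution $b$ is a probability measure. The \emph{case without delay} is $b=\delta_0$, for which $m=p$.

Throughout the paper $k$ is a Borel function such that
\begin{equation}\label{hyp:K1}
k_0\one_{x>x_0}\le k(x,s)\le k_1\qquad\forall\,x,s\ge0,
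\end{equation}
for some $0<k_0\le k_1$ and $x_0\ge0$. The initial datum $f_0$ is a probability measure, and the past flux $p|_{(-\infty,0)}$ is a given Borel function with values in $[0,k_1]$. When a Borel function $m$ is given, \eqref{eq:model} is linear and is solved along the characteristics. We call \emph{solution} a pair $(f,m)$ obtained in this way for which \eqref{eq:delay} holds at every $t\ge0$. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on densities.

The steady states are the pairs $(F,M)$ given by
\begin{equation}\label{eq:steady}
F(x)=Me^{-K(x,\lambda M)},\qquad M\,I(\lambda M)=1,
\end{equation}
where $K(x,s):=\int_0^xk(y,s)\,dy$ and $I(s):=\int_0^\infty e^{-K(x,s)}dx$.

Mischler, Qui\~ninao and Weng \cite[Theorem 1.3]{MQW} consider rates which are nondecreasing in both variables. They assume that, for a small $\xi>0$ and any $\mu_0,\mu_\infty>0$,
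\begin{equation}\label{hyp:MQW}
\begin{gathered}
\mu\mapsto k(\cdot,\lambda\mu)\ \text{ is $\xi$-Lipschitz for the $L^1$ distance}\\
\text{on $(0,\mu_0)$ for small $\lambda$, and on $(\mu_\infty,\infty)$ for large $\lambda$.}
\end{gathered}
\end{equation}
They take $f_0$ bounded with a finite moment, and $b$ equal to $\delta_0$ or to a density with an exponential moment. Their conclusion is that $f(t)$ converges exponentially to the steady state when $\lambda\in(0,\lambda_0)\cup(\lambda_\infty,\infty)$. Our aim is to reach the connectivities left out by this statement, and to do without \eqref{hyp:MQW}.

\medskip
We begin with the \emph{step function firing rate} without delay, which is the model example in \cite{PPS2,MQW}:
\begin{equation}\label{hyp:step}
k(x,s)=\one_{x>\sigma(s)},\qquad b=\delta_0,\qquad f_0\in L^1(\R_+).
\end{equation}
The threshold $\sigma:\R_+\to(0,\infty)$ is locally Lipschitz and nonincreasing, and $\sigma_+:=\sigma(0)$ is arbitrary. With $G(t,x):=\int_x^\infty f(t,y)\,dy$, the activity $m(t)$ is a root of
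\begin{equation}\label{eq:root}
\mu=G(t,\sigma(\lambda\mu)),\qquad\mu\in[0,1].
\end{equation}
Outside the perturbative regimes this equation may have several roots, and the activity may jump. We say that a solution is \emph{minimal} if $m(t)$ is the least root for every $t$. This is the root reached by iterating the right-hand side of \eqref{eq:root} from zero activity. The choice is modeled on the physical solutions introduced by Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT} for integrate-and-fire networks.

\begin{theo}\label{th:exist}
Assume \eqref{hyp:step} and $s|\sigma'(s)|\le\theta<1$ for a.e.\ $s\in(0,\lambda)$. Then every probability density $f_0$ gives rise to a unique minimal solution. Moreover, every solution with a continuous activity is minimal for $t\ge\sigma_+$.
\end{theo}

Our first main result is the relaxation of these solutions.

\begin{theo}\label{th:step}
Assume \eqref{hyp:step}, and let $\lambda\ge0$ and $\theta\in[0,1)$ be such that
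\begin{equation}\label{hyp:theta}
s|\sigma'(s)|\le\theta\qquad\text{for a.e. }s\in(\lambda e^{-\sigma_+},\lambda).
\end{equation}
Then there is a unique steady state $(F,M)$. There are $C,\alpha>0$, depending only on $\theta$ and $\sigma_+$, such that every solution which is minimal or has a continuous activity satisfies
\[
\|f(t)-F\|+|m(t)-M|\le Ce^{-\alpha t}\qquad\forall\,t\ge0.
\]
In particular, if $s|\sigma'(s)|\le\theta$ a.e.\ on $\R_+$, this holds for all $\lambda\ge0$ with the same constants.
\end{theo}

We next consider general rates and delays. Let $\omega(x):=e^{-k_0(x-x_0)_+}$. We assume that there is a bounded nondecreasing function $V$ such that
\begin{equation}\label{hyp:K2}
\int_0^\infty|k(x,s')-k(x,s)|\,\omega(x)\,dx\le V(s')-V(s)\qquad\forall\,0<s<s',
\end{equation}
and we set $[V]:=\sup V-\inf V$. Every rate which satisfies \eqref{hyp:K1} and is monotone in $s$ fulfills this condition, with $V(s)=\pm\int k(x,s)\omega(x)\,dx$. No continuity is required. We define
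\begin{equation}\label{eq:const}
\kappa:=k_0e^{-k_1x_0},\qquad\gamma:=\frac{\kappa}{e(1+k_1x_0)},\qquad\eps:=\frac{\kappa\gamma}{20k_1^2}.
\end{equation}
Our second main result is the following.

\begin{theo}\label{th:general}
Assume \eqref{hyp:K1} and \eqref{hyp:K2}. There is an open set $E\subset(0,\infty)$, independent of the delay and of the data, such that
\[
\int_E\frac{d\lambda}{\lambda}\le\frac{3[V]}{\eps}
\]
and the following holds for every $\lambda\in\R_+\setminus E$. There is a unique steady state $(F,M)$, and for any delay distribution $b$ every solution satisfies
\[
\|f(t)-F\|+|p(t)-M|\to0\qquad\text{as }t\to\infty.
\]
This quantity is at most $Ce^{-\alpha t}$ if $b$ has an exponential moment, and at most $C(1+t)^{-\beta}$ if $b$ has a moment of order $\beta>0$. The constants $C,\alpha>0$ depend only on $k_0,k_1,x_0,b$ and $\beta$.

If $V$ is locally Lipschitz with $sV'(s)\le\eps$ for small $s$, for large $s$, or for all $s$, then $E$ is respectively bounded away from $0$, bounded, or empty.
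\end{theo}

This contains \cite[Theorem 1.3]{MQW}. Indeed, take $V=\int k\omega\,dx$ and assume \eqref{hyp:MQW}. Then $V$ is Lipschitz near $0$. The choice $\lambda=s/(2\mu_\infty)$ gives $sV'(s)\le2\xi\mu_\infty$ for large $s$, and $\mu_\infty$ is arbitrary. So $E$ is contained in an interval $[\lambda_0,\lambda_\infty]\subset(0,\infty)$, which does not depend on $f_0$ or $b$.

Theorem~\ref{th:general} applies to all solutions, unique or not. For monotone rates such that $K(x,\cdot)$ is continuous, and for the delay densities and data recalled above, solutions exist for every $\lambda$ by \cite[Theorem 1.1]{MQW}. They also exist, by the method of steps, whenever $b$ vanishes near $0$. We do not claim existence under \eqref{hyp:K1} and \eqref{hyp:K2} alone.

Both main results are optimal in the following sense.

\begin{theo}\label{th:sharp}
{\rm(1)} Assume \eqref{hyp:step} with $\sigma\in C^2(\R_+)$. The following are equivalent.
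\begin{itemize}
\item[(i)] $s|\sigma'(s)|<1$ for all $s\ge0$.
\item[(ii)] For every $\lambda\ge0$ the steady state is unique, every probability density gives rise to a minimal solution, and all minimal solutions converge to the steady state in $L^1$.
\end{itemize}
If $\max_ss|\sigma'(s)|=1$, there is a nonconstant periodic minimal solution for some $\lambda$.

{\rm(2)} Let $E\subset(0,\infty)$ satisfy $\int_Ed\lambda/\lambda<\infty$. There is a continuous rate, nondecreasing in both variables and satisfying \eqref{hyp:K1}, for which there are at least three steady states whenever $\lambda\in E$.
\end{theo}

For example, the network with $\sigma(s)=\sigma_+e^{-s}$ relaxes for all connectivities if and only if $\sigma_+<e$. We say nothing about solutions which are neither minimal nor continuous in Theorem~\ref{th:step}, nor about $\lambda\in E$ in Theorem~\ref{th:general}.

\medskip
The closest result to Theorem~\ref{th:step} is due to Pakdaman, Perthame and Salort \cite{PPS2}. With $\lambda=1$, they prove relaxation when $f_0\le1$, $|\sigma'|\le\theta<1$ and $\sigma_+<1-\theta M$. They also build periodic solutions for an explicit threshold with $s|\sigma'(s)|=1$ on an interval. The large connectivity result of \cite{MQW} for this rate asks that $s\sigma'(s)\to0$ at infinity. Theorem~\ref{th:step} removes the restrictions on $f_0$ and $\sigma_+$, and replaces the conditions on $\sigma'$ by the sharp scale invariant one.

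For general rates, the perturbative theory of \cite{PPS1,MW,MQW} was extended to measure data by Ca\~nizo and Yolda\c{s} \cite{CY}. It was extended to discrete delays and to kernels with algebraic tails by C\'aceres, Ca\~nizo and Torres \cite{CCT1}. These works require a small Lipschitz constant in the activity. Up to the value of that constant, their global hypothesis falls under the case $E=\emptyset$ of Theorem~\ref{th:general}, once $k$ is frozen for $s>\lambda k_1$.

Two other classes have been treated without smallness and without delay. Perthame, Rieutord and Salort \cite{PRS} prove relaxation for inhibitory networks. Torres, C\'aceres, Perthame and Salort \cite{TCPS} study the rates $\varphi(s)\one_{x>\sigma}$ with a constant threshold. Neither class contains the excitatory rate \eqref{hyp:step}.

At a steady state of \eqref{hyp:step}, the value of $s|\sigma'(s)|$ at $s=\lambda M$ is the number $A^*=\int\partial_\mu[k(x,\lambda\mu)]_{\mu=M}F\,dx$ considered in \cite{CCT2}. It is conjectured there that $A^*<1$ implies stability in the absence of delay. Proposition~\ref{prop:counter} gives a counterexample to linear stability, so the criterion of Theorem~\ref{th:step} does not carry over to all monotone rates.

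\medskip
The proof of Theorem~\ref{th:step} uses the delay identity \eqref{eq:mass}, found in \cite{PPS2} for Lipschitz activities. There it is treated as a contraction, which forces $\sigma_+<1$. We instead index the neurons by the time of their last discharge. This yields a continuous unknown which obeys a minimum principle, even across the jumps of $m$.

The proof of Theorem~\ref{th:general} uses Doeblin's argument, as in \cite{CY} and, for time dependent coefficients, \cite{BCG}. It also uses a Volterra inequality similar to those of \cite{CCT1}. As is done in \cite{PRS} for rates bounded from below, we let the perturbation act on $F$ rather than on $f$. The new point is that the Hardy--Littlewood maximal inequality, in the variable $\log s$, provides the required smallness for most $\lambda$.

\medskip
Theorem~\ref{th:exist} is proved in Section~\ref{sec:exist}, and two general tools are presented in Section~\ref{sec:tools}. Sections~\ref{sec:nodelay} and~\ref{sec:delay} contain the proofs of Theorems~\ref{th:step} and~\ref{th:general}. The counterexamples are built in Section~\ref{sec:sharp}.

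\section{Existence of minimal solutions}\label{sec:exist}

In this section we work under the assumptions of Theorem~\ref{th:exist}. For $\mu\ge0$ we set
\[
S(\mu):=\sigma(\lambda\min(\mu,1)),\qquad h(\mu):=\mu e^{S(\mu)},\qquad\sigma_*:=S(1)>0.
\]
Then $S$ is Lipschitz and nonincreasing, $\sigma_*\le S\le\sigma_+$ and $\mu|S'(\mu)|\le\theta$. Consequently
\begin{equation}\label{eq:h}
(1-\theta)e^{S}\le h'\le e^{S},\qquad S(\mu)\le S(\mu e^u)+u\quad\forall\,u\ge0.
\end{equation}
In particular $h$ is a bi-Lipschitz increasing bijection of $\R_+$. Since $k\le1$, every solution satisfies
\begin{equation}\label{eq:G}
G(t+u,x+u)\ge e^{-u}G(t,x)\qquad\forall\,t,x,u\ge0.
\end{equation}
By continuity of $G(t,\cdot)$, the root $m(t)$ is the least one if and only if
\begin{equation}\label{eq:minimal}
G(t,S(\mu))>\mu\qquad\forall\,\mu\in[0,m(t)).
\end{equation}

\subsection{A new formulation}

We label a neuron by $r=t-x$. The density of neurons with label $r$ is initially $n(r)$, where $n(r):=f_0(-r)$ for $r<0$ and $n(r):=m(r)$ for $r\ge0$. These neurons can fire at time $t$ if and only if
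\[
r<\tau(t):=t-S(m(t)).
\]

\begin{lem}\label{lem:struct}
For a minimal solution, $\tau$ is nondecreasing. Define
\begin{equation}\label{eq:Ry}
R(r):=\int_{-\infty}^rn\,e^{T},\qquad y(r):=h^{-1}\big(e^{-r}R(r)\big),\qquad\Theta(r):=r+S(y(r)),
\end{equation}
where $T(r):=\inf\{t\ge0:\tau(t)>r\}$. Then
\begin{gather}
f(t,t-r)=n(r)\,e^{-(t-T(r))_+}\qquad\text{for }r<t,\label{eq:f}\\
\tau(t)=\min\{r:\Theta(r)=t\},\qquad m(t)=y(\tau(t)),\label{eq:tau}\\
T(r)=\max\Big(0,\ \max_{r'\le r}\Theta(r')\Big).\label{eq:T}
\end{gather}
\end{lem}

\begin{proof}
\textsl{Step 1. Monotonicity.} Let $u>0$ and $\mu<e^{-u}m(t)$. By \eqref{eq:h}, \eqref{eq:G} and \eqref{eq:minimal},
\[
G(t+u,S(\mu))\ge G(t+u,S(\mu e^u)+u)\ge e^{-u}G(t,S(\mu e^u))>\mu.
\]
Hence $m(t+u)\ge e^{-u}m(t)$. By \eqref{eq:h} again, $S(m(t+u))\le S(m(t))+u$, that is $\tau(t+u)\ge\tau(t)$. The neurons with label $r$ thus fire at rate $0$ before time $T(r)$ and at rate $1$ afterwards, which is \eqref{eq:f}.

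\smallskip\noindent\textsl{Step 2. The identities.} For $r\le\tau(t)$, \eqref{eq:f} gives $G(t,t-r)=e^{-t}R(r)$. Therefore
\begin{equation}\label{eq:Gy}
G(t,S(\mu))=e^{-S(\mu)}\,h\big(y(t-S(\mu))\big)\qquad\forall\,\mu\le m(t).
\end{equation}
Taking $\mu=m(t)$, we get $m(t)=y(\tau(t))$ and then $\Theta(\tau(t))=t$.

We claim that $\Theta(r)<t$ for $r<\tau(t)$. This is clear if $t-r>S(0)$. Otherwise, let $\mu$ be the largest solution of $S(\mu)=t-r$, so that $\mu<m(t)$. By \eqref{eq:minimal} and \eqref{eq:Gy} we have $y(r)>\mu$, whence $S(y(r))<t-r$. This proves the claim and \eqref{eq:tau}.

The function $\Theta$ is continuous and $\Theta(r)-r$ is bounded. So \eqref{eq:tau} shows that $\tau(t)>r$ if and only if $\max_{r'\le r}\Theta(r')<t$, and \eqref{eq:T} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}

\textsl{Step 1. The system in the variable $r$.} We show that \eqref{eq:Ry}, \eqref{eq:tau} and \eqref{eq:T}, with $n=m$ on $\R_+$, have a unique solution. For $r\le-\sigma_+$ we have $T=0$, so $R$ is given by $f_0$.

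Suppose that $n$ is known and integrable on $(-\infty,r_0)$, as is the case for $r_0=0$. On $[-\sigma_+,r_0]$ we have to solve
\[
R(r)=R(-\sigma_+)+\int_{-\sigma_+}^rn\,e^{T[R]},
\]
where $T[R]$ is defined by \eqref{eq:Ry} and \eqref{eq:T}. Since $S\circ h^{-1}$ is bounded and Lipschitz,
\[
\big|e^{T[R](r)}-e^{T[\tilde R](r)}\big|\le C\sup_{[-\sigma_+,r]}|R-\tilde R|.
\]
Picard's iteration therefore gives a unique continuous nonnegative solution. As $\Theta(r_0)\ge r_0+\sigma_*$, formula \eqref{eq:tau} determines $\tau$ and $m$ on $[0,r_0+\sigma_*]$. There $\tau$ is nondecreasing, and $m$ is Borel and bounded. So $n$ is known on $(-\infty,r_0+\sigma_*)$, and we iterate. In view of Lemma~\ref{lem:struct}, this proves uniqueness.

\smallskip\noindent\textsl{Step 2. Back to the equation.} Define $f$ by \eqref{eq:f}. From \eqref{eq:tau} we have $\tau(t)=t-S(m(t))$. For $t>0$, we also have $\tau(t)>r$ if and only if $t>T(r)$. Hence $f$ solves the transport equation with rate $\one_{x>S(m(t))}$, initial datum $f_0$ and incoming flux $m$, and \eqref{eq:Gy} holds.

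With $\mu=m(t)$, \eqref{eq:Gy} gives $G(t,S(m(t)))=m(t)$. The mass is thus conserved, $m\le1$, and $(f,m)$ is a solution.

Let $\mu<m(t)$. If $S(\mu)=S(m(t))$, then $G(t,S(\mu))=m(t)>\mu$. Otherwise $r:=t-S(\mu)<\tau(t)$. Then $\Theta(r)<t$, so that $S(y(r))<S(\mu)$ and $y(r)>\mu$. By \eqref{eq:Gy}, we obtain \eqref{eq:minimal} in this case too.

\smallskip\noindent\textsl{Step 3. Continuous activities.} Consider a solution with $m$ continuous. Let $t\ge\sigma_+$, $\mu<m(t)$ and $x:=S(\mu)$. As above, we may assume that $x>S(m(t))$. The continuous function $u\mapsto u-S(m(t-x+u))$ is negative at $0$ and positive at $x$. So there is $u\in(0,x)$ such that $u=S(m(t'))$ with $t':=t-x+u$. Since $u<S(\mu)$, we have $m(t')>\mu$. Then \eqref{eq:G} gives
\[
G(t,S(\mu))\ge e^{u-x}G(t',u)=e^{-S(\mu)}h(m(t'))>\mu.
\]
This is \eqref{eq:minimal}.\qed

\section{A Doeblin estimate and a covering lemma}\label{sec:tools}

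\subsection{The equation with a prescribed activity}

Assume \eqref{hyp:K1} and fix a Borel function $m$. Let $\TT_t$ be the right translation by $t$, acting on finite measures on $\R_+$, and let
\[
J_tg:=-k(\cdot,\lambda m(t))\,g+\delta_0\int k(x,\lambda m(t))\,g(dx).
\]
The integral form of \eqref{eq:model} is
\[
f(t)=\TT_{t-r}f(r)+\int_r^t\TT_{t-r'}J_{r'}f(r')\,dr'.
\]
The operators $J_t$ are uniformly bounded. This equation thus defines an evolution family $U(t,r)$, for which Duhamel's formula holds. The family is given by the method of characteristics, and it preserves positivity and mass.

\begin{lem}\label{lem:doeblin}
Every solution satisfies $p(t)\ge\kappa$ for $t>x_0$. Let $(F,M)$ be a steady state, and set
\[
d(t):=\int_0^\infty|k(x,\lambda m(t))-k(x,\lambda M)|\,F(x)\,dx.
\]
Then, for all $t\ge0$,
\begin{align}
\|f(t)-F\|&\le4e^{-\gamma t}+4\int_0^te^{-\gamma(t-r)}d(r)\,dr,\label{eq:duh}\\
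|p(t)-M|&\le k_1\|f(t)-F\|+d(t).\label{eq:pM}
\end{align}
\end{lem}

\begin{proof}
Let $t>x_0$ and $u\in(x_0,t]$. A proportion at least $e^{-k_1u}$ of the neurons does not fire during $[t-u,t]$, and these neurons have age larger than $x_0$ at time $t$. So $p(t)\ge k_0e^{-k_1u}$, and we let $u\downarrow x_0$.

This bound holds for any prescribed activity and any starting time. With $t_0:=x_0+1/k_1$, it gives for every probability measure $g$
\[
U(r+t_0,r)g\ge\kappa e^{-1}\one_{(0,1/k_1)}\,dx.
\]
The right-hand side has mass $\gamma t_0\le1/e$. If $g$ has zero mass, we apply this to its normalized positive and negative parts, and find $\|U(r+t_0,r)g\|\le(1-\gamma t_0)\|g\|$. By iteration,
\[
\|U(t,r)g\|\le2e^{-\gamma(t-r)}\|g\|.
\]

Let $J_*$ be the operator associated with the constant activity $M$. We have
\[
f(t)-F=U(t,0)(f_0-F)+\int_0^tU(t,r)(J_r-J_*)F\,dr.
\]
The measure $(J_r-J_*)F$ has zero mass and norm at most $2d(r)$, which yields \eqref{eq:duh}. Finally, \eqref{eq:pM} follows from
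\[
p-M=\int k(\cdot,\lambda m)\,(f-F)+\int\big(k(\cdot,\lambda m)-k(\cdot,\lambda M)\big)F.\qedhere
\]
\end{proof}

\subsection{Points of small slope}

The next lemma is a form of the Hardy--Littlewood maximal inequality. We recall its proof.

\begin{lem}\label{lem:HL}
Let $W:\R\to\R$ be bounded and nondecreasing. The set
\[
\GG:=\{u\in\R:\ |W(u')-W(u)|\le\eps|u'-u|\ \ \forall\,u'\in\R\}
\]
is closed, and $|\R\setminus\GG|\le2[W]/\eps$.
\end{lem}

\begin{proof}
If $u_i\in\GG$ and $u_i\to u$, the choice $u'=u$ shows that $W(u_i)\to W(u)$. We can then pass to the limit in the definition, so $u\in\GG$.

Any $u\notin\GG$ lies in an open interval $(u_1,u_2)$ such that $W(u_2)-W(u_1)>\eps(u_2-u_1)$. Cover a compact subset of $\R\setminus\GG$ by finitely many such intervals. A minimal subcover splits into two families of disjoint intervals, and each family has total length at most $[W]/\eps$.
\end{proof}

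\section{Case without delay}\label{sec:nodelay}

This section contains the proof of Theorem~\ref{th:step}.

\subsection{A reduction}

Here $k_0=k_1=1$, $x_0=\sigma_+$ and $\kappa=e^{-\sigma_+}$. Let $\tilde\sigma(s):=\sigma(\max(s,\lambda\kappa))$. By \eqref{hyp:theta}, $\tilde\sigma$ satisfies the assumption of Theorem~\ref{th:exist}.

For $t\ge\sigma_+$, \eqref{eq:G} gives $G(t,\sigma_+)\ge\kappa$. Equation \eqref{eq:root} has then no root in $[0,\kappa)$, either for $\sigma$ or for $\tilde\sigma$, so its roots are the same for both thresholds. The steady states are also the same, because they satisfy $M\ge1/(1+\sigma_+)\ge\kappa$.

We replace $\sigma$ by $\tilde\sigma$ and shift time by $2\sigma_+$. Thanks to the last assertion of Theorem~\ref{th:exist}, we are left with a minimal solution in the setting of Section~\ref{sec:exist}. From now on $\sigma_+$ is only used as an upper bound for $S$.

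The steady states are given by $M(1+S(M))=1$. Since
\begin{equation}\label{eq:mono}
\frac{d}{d\mu}\big[\mu(1+S(\mu))\big]\ge1-\theta,
\end{equation}
there is exactly one.

We shall use two consequences of Lemma~\ref{lem:struct}. First, for $t\ge\sigma_+$, the neurons with label in $(\tau(t),t)$ have not fired since they were labeled. Conservation of mass thus reads
\begin{equation}\label{eq:mass}
m(t)+\int_{\tau(t)}^tm(r)\,dr=1.
\end{equation}
Second, $Y:=h(y)=e^{-r}R$ is locally absolutely continuous, and $T(r)-r\ge S(y(r))$ by \eqref{eq:T}. Hence, for a.e.\ $r>0$,
\begin{equation}\label{eq:key}
Y'(r)=m(r)e^{T(r)-r}-Y(r)\ge e^{S(y(r))}\big(m(r)-y(r)\big).
\end{equation}

\subsection{A quantitative minimum principle}

We set
\[
L:=2\sigma_++1,\qquad\eta:=\frac{1-\theta}{1+\sigma_+}\exp\Big(-\sigma_+-\frac{L}{1-\theta}\Big).
\]

\begin{lem}\label{lem:min}
Let $r_0\ge0$ and $a\in[0,M]$. If $y\ge a$ on $[r_0-\sigma_+,r_0]$, then $m\ge a$ on $[r_0,\infty)$ and
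\[
y\ge a+\eta(M-a)\qquad\text{on }[r_0+L-\sigma_+,r_0+L].
\]
\end{lem}

\begin{proof}
\textsl{Step 1. The lower bound is preserved.} We have $m(t)=y(\tau(t))$ with $\tau(t)\in[t-\sigma_+,t-\sigma_*]$. So $m\ge a$ on $[r_0,r_0+\sigma_*]$. On this interval, \eqref{eq:key} gives $Y'\ge0$ a.e.\ in the set $\{Y<h(a)\}$, and therefore $y\ge a$. By iteration, $y\ge a$ and $m\ge a$ on $[r_0,\infty)$.

\smallskip\noindent\textsl{Step 2. From an integral bound to a pointwise bound.} Let $Z:=h(y)-h(a)$. By \eqref{eq:h} and the monotonicity of $S$,
\[
(1-\theta)e^{S(y)}(y-a)\le Z\le e^{\sigma_+}(y-a)\qquad\text{on }[r_0,\infty).
\]
Then \eqref{eq:key} gives $Z'\ge(m-a)-Z/(1-\theta)$. It follows that
\begin{equation}\label{eq:harnack}
y(r)-a\ge e^{-\sigma_+-L/(1-\theta)}\int_{r_0}^r(m-a)\qquad\forall\,r\in[r_0,r_0+L].
\end{equation}

\smallskip\noindent\textsl{Step 3. The integral bound.} Let $t\ge r_0+\sigma_+$. From \eqref{eq:mass}, $m\ge a$ and \eqref{eq:mono}, we get
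\begin{align*}
(m(t)-a)+\int_{t-\sigma_+}^t(m-a)&\ge1-a-aS(m(t))\\
&\ge1-a(1+S(a))\ge(1-\theta)(M-a).
\end{align*}
Integrating over $t\in[r_0+\sigma_+,r_0+\sigma_++1]$, we find
\[
(1+\sigma_+)\int_{r_0}^{r_0+\sigma_++1}(m-a)\ge(1-\theta)(M-a).
\]
Since $\sigma_++1=L-\sigma_+$, we conclude with \eqref{eq:harnack}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:step}}

We apply Lemma~\ref{lem:min} repeatedly, starting from $r_0=0$ and $a=0$. This gives
\[
m(t)\ge a_j:=M-M(1-\eta)^j\qquad\forall\,t\ge jL.
\]
Suppose now that $t\ge jL+\sigma_+$ and $m(t)>M$. We use \eqref{eq:mass} and the bound $M|S'|\le\theta$ on $[M,\infty)$ to write
\begin{align*}
1\ge m(t)+a_jS(m(t))&\ge m(t)+MS(m(t))-\sigma_+(M-a_j)\\
&\ge1+(1-\theta)(m(t)-M)-\sigma_+(M-a_j).
\end{align*}
So $m(t)-M\le\sigma_+(1-\eta)^j/(1-\theta)$. Altogether $|m(t)-M|\le Ce^{-\eta t/L}$, where $C$ depends only on $\theta$ and $\sigma_+$.

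It remains to estimate $d(t)$ in Lemma~\ref{lem:doeblin}. If $m(t)\ge M/2$, we use $F\le M$ to get
\[
d(t)\le M|S(m(t))-S(M)|\le2|m(t)-M|.
\]
If $m(t)<M/2$, then $d(t)\le1\le2(1+\sigma_+)|m(t)-M|$. Inequality \eqref{eq:duh} now gives the result for any $\alpha<\min(\gamma,\eta/L)$.\qed

\section{Case with an arbitrary delay}\label{sec:delay}

This section contains the proof of Theorem~\ref{th:general}. The choice $b=\delta_0$ is allowed. For $\lambda=0$ the equation is linear, $d\equiv0$, and Lemma~\ref{lem:doeblin} gives the result. We thus assume that $\lambda>0$.

\subsection{The exceptional set and the steady state}

Let $\GG$ be the set given by Lemma~\ref{lem:HL} for $W(u):=V(e^u)$, and let
\[
\ell(u):=u+\log I(e^u).
\]
By \eqref{eq:steady}, the steady states correspond to the solutions of $\ell(u)=\log\lambda$, through $\lambda M=e^u$.

We have $e^{-K(\cdot,s)}\le\omega$ and $\int_y^\infty\omega\le(x_0+1/k_0)\,\omega(y)$. Therefore
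\begin{align*}
|I(s')-I(s)|&\le\int_0^\infty\omega(x)\int_0^x|k(y,s')-k(y,s)|\,dy\,dx\\
&\le(x_0+1/k_0)\,|V(s')-V(s)|.
\end{align*}
Moreover $I\ge1/k_1$. Since $\gamma\le k_1$, we also have
\[
\eps k_1(x_0+1/k_0)\le\tfrac1{20}(1+k_0x_0)e^{-k_1x_0}\le\tfrac12.
\]
We deduce that
\begin{equation}\label{eq:ell}
|\ell(u')-\ell(u)-(u'-u)|\le\tfrac12|u'-u|\qquad\forall\,u\in\GG,\ \forall\,u'\in\R.
\end{equation}

The components of $\R\setminus\GG$ are bounded open intervals, and we extend $\ell|_\GG$ affinely to each of them. By \eqref{eq:ell}, the extension is an increasing bijection of $\R$ whose difference quotients lie in $[1/2,3/2]$. So $\R\setminus\ell(\GG)$ is open and has measure at most $3[V]/\eps$. We define
\[
E:=\exp\big(\R\setminus\ell(\GG)\big).
\]
If $\lambda\notin E$, the equation $\ell(u)=\log\lambda$ has a solution in $\GG$. By \eqref{eq:ell}, it has no other solution in $\R$. The steady state is thus unique, and it satisfies
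\begin{equation}\label{eq:good}
|V(\lambda\mu)-V(\lambda M)|\le\eps\,|\log(\mu/M)|\qquad\forall\,\mu>0.
\end{equation}

The inequality defining $\GG$ is automatic when $|u'-u|\ge[V]/\eps$. Hence, if $W$ is $\eps$-Lipschitz on a half-line, then $\GG$ and $\ell(\GG)$ contain half-lines of the same direction. If $W$ is $\eps$-Lipschitz on $\R$, then $\GG=\R$. This proves the last assertion of the theorem.

\subsection{Decay estimate}

Fix $\lambda\notin E$ and a solution. The function $Q(t):=|p(t)-M|$ is defined on $\R$ and bounded by $k_1$.

\smallskip\noindent\textsl{Step 1. A closed system of inequalities.} By Lemma~\ref{lem:doeblin}, we have $\kappa\le M\le k_1$ and $m(t)\ge\kappa\,b([0,t-x_0))$. So $m(t)\ge\kappa/2$ for $t\ge t_b$, where $t_b$ depends only on $b$ and $x_0$. For such $t$, the bound $F\le M\omega$ together with \eqref{hyp:K2} and \eqref{eq:good} gives
\[
d(t)\le M\eps\,|\log(m(t)/M)|\le c\,|m(t)-M|,\qquad c:=\frac{2k_1\eps}{\kappa}=\frac{\gamma}{10k_1}.
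\]
For all $t$ we have $d(t)\le k_1$. Using \eqref{eq:delay}, \eqref{eq:duh} and \eqref{eq:pM}, we obtain for $t\ge0$
\begin{equation}\label{eq:system}
\begin{aligned}
d(t)&\le k_1\one_{t<t_b}+c\int Q(t-y)\,b(dy),\\
Q(t)&\le4k_1e^{-\gamma t}+\int_{[0,t]}d(t-r)\,\Gamma(dr),
\end{aligned}
\end{equation}
where $\Gamma:=\delta_0+4k_1e^{-\gamma r}dr$. Note that $c\,\Gamma(\R_+)\le5ck_1/\gamma=1/2$.

\smallskip\noindent\textsl{Step 2. Convergence.} Fatou's lemma applied to \eqref{eq:system} gives $\limsup Q\le\frac12\limsup Q$ as $t\to\infty$. So $Q$ and $d$ tend to $0$, and so does $\|f(t)-F\|$ by \eqref{eq:duh}.

\smallskip\noindent\textsl{Step 3. Rates.} According to the moment assumption on $b$, let $\varrho(t):=e^{\alpha t_+}$ or $\varrho(t):=(1+\alpha t_+)^\beta$. In both cases $\varrho(t)\le\varrho(t-y)\varrho(y)$ for $y\ge0$. By dominated convergence, we can fix $\alpha\in(0,\gamma/2)$ so small that
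\[
c\int\varrho\,d\Gamma\int\varrho\,db\le\frac34.
\]
The quantity $Q^*(t):=\sup_{t'\le t}\varrho(t')Q(t')$ is finite. By \eqref{eq:system},
\[
\varrho(t)d(t)\le k_1\varrho(t_b)+c\,Q^*(t)\int\varrho\,db,\qquad\text{and then}\qquad Q^*(t)\le C+\tfrac34Q^*(t).
\]
Thus $\varrho Q$ and $\varrho d$ are bounded, and so is $\varrho\|f-F\|$ by \eqref{eq:duh}. All the bounds depend only on $k_0,k_1,x_0,b$ and $\beta$.\qed

\section{Optimality}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{th:sharp}\,(1)}

Let $\vartheta(s):=-s\sigma'(s)$ and $H(s):=se^{\sigma(s)}$, so that $H'=e^\sigma(1-\vartheta)$. If (i) holds, then $\max_{[0,\lambda]}\vartheta<1$ for every $\lambda$, and (ii) follows from Theorems~\ref{th:exist} and~\ref{th:step}.

Suppose that $\vartheta(s_0)>1$ for some $s_0$. Take $\lambda:=s_0(1+\sigma(s_0))$, so that $M:=s_0/\lambda$ defines a steady state $F$. There is $s<s_0$ with $H(s)>H(s_0)$, and then
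\[
\int_{\sigma(s)}^\infty F=Me^{\sigma(s_0)-\sigma(s)}<s/\lambda.
\]
If a minimal solution converged to $F$, we would have $m(t)\le s/\lambda$ for large $t$. Since $f(t,x)\le m(t-x)$ for $x<t$, this would give $F\le s/\lambda<M$ near $x=0$, which is false. So (ii) fails.

It remains to build a periodic minimal solution when $\max\vartheta=1$. As in \cite{PPS2}, we prescribe the activity and check the equation afterwards.

\smallskip\noindent\textsl{Step 1. The profile.} Let $s_1>0$ be the least point where $\vartheta=1$. Then $\vartheta'(s_1)=0$. The function $D(w):=\sigma(s_1)-\sigma(s_1e^w)$ satisfies $D'(w)=\vartheta(s_1e^w)\le1$ and $1-D'(w)=o(w)$ as $w\to0$. We fix $P_0\in(0,1)$ so small that $1-D'(w)\le w/8$ on $[0,P_0]$ and that $s/\vartheta(s)$ is increasing on $[s_1,s_1e^{P_0}]$.

Let $\mathcal K\subset C([0,P_0])$ be the compact convex set of functions $w$ with $w(0)=0$ and difference quotients in $[3/4,1]$. For $w\in\mathcal K$ we set
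\[
q(u):=u-D(w(u))\in[0,u/2],\qquad\Delta(u):=w(u)-w(q(u))\ge3u/8.
\]
For $u>0$, the right-hand side of the equation
\begin{equation}\label{eq:w}
w'(u)=\frac{e^{\Delta(u)}-1}{e^{\Delta(u)}-D'(w(u))}
\end{equation}
lies in $[3/4,1]$. Its primitive vanishing at $0$ belongs to $\mathcal K$, and depends continuously on $w$ by dominated convergence. Schauder's theorem thus provides a solution $w\in\mathcal K$ of \eqref{eq:w}. We have $q'=1-D'(w)w'\ge0$, and
\begin{equation}\label{eq:wint}
e^{w(u)}-1=\int_{q(u)}^ue^{w}.
\end{equation}
Indeed, both sides vanish at $0$, and they have the same derivative by \eqref{eq:w}.

\smallskip\noindent\textsl{Step 2. The solution.} Choose an integer $j$ such that $P:=\sigma(s_1)/j\le P_0$. Let $v$ be the $P$-periodic function defined by
\[
v(-u):=s_1e^{w(u)},\qquad0\le u<P.
\]
On each period it decreases from $s_2:=s_1e^{w(P)}$ to $s_1$. The function $\tau(t):=t-\sigma(v(t))$ satisfies $\tau(-u)=-q(u)-jP$ for $0\le u<P$. It is nondecreasing on $\R$, and it jumps by $D(w(P))$ at the multiples of $P$. By \eqref{eq:wint},
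\[
v(t)+\int_{\tau(t)}^tv=s_1+j\int_0^Pv=:\lambda\qquad\forall\,t\in\R.
\]
So $m:=v/\lambda$ satisfies \eqref{eq:mass}.

Define $f$ by \eqref{eq:f}, with $n=m$ on $\R$ and $T(r):=\inf\{t\in\R:\tau(t)>r\}$. It is a $P$-periodic solution of the transport equation with rate $\one_{x>\sigma(v(t))}$ and incoming flux $m$. Let $N(t)$ be its mass and $p(t):=G(t,\sigma(v(t)))$. By \eqref{eq:mass} we have $N=p+1-m$, whence $N'=m-p=1-N$. Periodicity forces $N=1$ and $p=m$, so $(f,m)$ is a solution. It is not constant, because $f(t,x)=m(t-x)$ for small $x$.

\smallskip\noindent\textsl{Step 3. Minimality.} Let $Y(r):=e^{-r}\int_{-\infty}^rv\,e^T$. This function is continuous and $P$-periodic, and
\[
\lambda G(t,t-r)=e^{r-t}Y(r)\qquad\text{for }r\le\tau(t).
\]
In particular $Y(\tau(t'))=H(v(t'))$ for all $t'$, and the same holds for the right limits. Fix $t$ and $s<v(t)$, and set $r:=t-\sigma(s)$. Since $\sigma'<0$ on $[s_1,s_2]$, we have $r<\tau(t)$. We must show that $Y(r)>H(s)$. Recall that $H$ is nondecreasing.

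Suppose first that $r=\tau(t')$ or $r=\tau(t'+)$ for some $t'$, which is necessarily smaller than $t$. Let $s'$ be the corresponding value $v(t')$ or $v(t'+)$. Then $\sigma(s)-\sigma(s')=t-t'>0$. So $s<s'$ and $Y(r)=H(s')\ge H(s)$. In case of equality, $\vartheta=1$ on $[s,s']$, so that $s\ge s_1$ and $t-t'=\log(s'/s)$. By \eqref{eq:w}, we then have $v'=-v$ while $v$ decreases from $s'$ to $s$. This gives $v(t)=s$, a contradiction.

Otherwise $r$ lies strictly inside a jump of $\tau$. By periodicity we may assume that $0<r<r_1:=D(w(P))$, so that $T(r)=jP=\sigma(s_1)\le t$. For $r'\in[0,r_1]$, define $\bar s(r')\in[s_1,s_2]$ by $\sigma(\bar s(r'))=\sigma(s_1)-r'$. Then
\[
e^{r'-\sigma(s_1)}\big(Y(r')-H(\bar s(r'))\big)=s_1+\int_0^{r'}v-\bar s(r').
\]
This vanishes at $r'=0$ and at $r'=r_1$. It is strictly concave, because $v$ is decreasing on $(0,P)$ and $\bar s'=\bar s/\vartheta(\bar s)$ is increasing. Hence $Y(r)>H(\bar s(r))$. Finally $\sigma(s)=t-r\ge\sigma(\bar s(r))$, so $s\le\bar s(r)$ and $Y(r)>H(s)$.\qed

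\subsection{Proof of Theorem~\ref{th:sharp}\,(2)}

Let $O\subset\R$ be an open set of finite measure which contains $\log E$. The increasing homeomorphism $\Psi(y):=y+2|O\cap(-\infty,y)|$ maps each component $(y_1,y_2)$ of $O$ onto an interval three times as long. Let $O'$ be the union of the middle thirds of these images, and set
\[
\chi(u):=2|O'\cap(-\infty,u)|,\qquad k(x,s):=e^{\chi(\log s)},\qquad k(x,0):=1.
\]
This rate is continuous, nondecreasing, and takes values in $[1,e^{2|O|}]$. Here $I=1/k$, so $\ell(u)=u-\chi(u)$.

For each component we have $\ell(\Psi(y_1))=y_1$. From that point, $\ell$ has slopes $1$, $-1$ and $1$ on three consecutive intervals of length $y_2-y_1$. It therefore takes each value in $(y_1,y_2)$ at least three times, and each preimage gives a steady state.\qed

\subsection{The condition $A^*<1$ for other firing rates}

\begin{prop}\label{prop:counter}
Let $A\in(0,1)$, $\lambda=1$ and $b=\delta_0$. There is a Lipschitz rate, nondecreasing in both variables and satisfying \eqref{hyp:K1}, with a steady state $(F,M)$ such that
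\[
\int_0^\infty\partial_sk(x,M)F(x)\,dx=A,
\]
and such that the linearized equation has an exponentially growing solution of zero mass.
\end{prop}

\begin{proof}
For a large integer $i$, let
\[
\nu_i(x):=\tfrac1i\min(x,1)+i\min\big(i(x-1)_+,1\big),\qquad K_i(x):=\int_0^x\nu_i,
\]
and let $F_i:=M_ie^{-K_i}$ be normalized to have mass $1$. Choose a smooth function $\rho_i\ge0$, supported in $\{|x-\frac12|\le\frac1i\}$, such that $\int\rho_iF_i=A$. We set
\[
k(x,s):=\nu_i(x)+\zeta_i\,\rho_i(x)\tanh\big((s-M_i)/\zeta_i\big).
\]
For $\zeta_i>0$ small enough, this rate has the required properties, $(F_i,M_i)$ is a steady state, and $\partial_sk(\cdot,M_i)=\rho_i$. The linearized equation is
\[
\partial_tg+\partial_xg+\nu_ig=-\rho_iF_i\,g(t,0),\qquad g(t,0)=\int\nu_ig\,dx+A\,g(t,0).
\]
For $\operatorname{Re}z>0$, the first equation is solved by $g=e^{zt}\psi_z(x)$, where
\[
\psi_z(x):=e^{-zx-K_i(x)}\Big(1-\int_0^xe^{zy}M_i\rho_i(y)\,dy\Big).
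\]
Integrating it in $x$ gives $z\int\psi_z+\int\nu_i\psi_z+A=1$. The boundary condition therefore holds as soon as $\Phi_i(z):=\int_0^\infty\psi_z\,dx$ vanishes.

As $i\to\infty$, we have $e^{-K_i}\to\one_{[0,1]}$ with $e^{-K_i(x)}\le e^{2-x}$, and $M_i\rho_i\rightharpoonup A\delta_{1/2}$. Hence, locally uniformly in $\{\operatorname{Re}z>0\}$,
\[
\Phi_i(z)\to\frac{1-e^{-z}-A(1-e^{-z/2})}{z}=\frac{(1-e^{-z/2})(1-A+e^{-z/2})}{z}.
\]
The limit vanishes at the point $z$ with real part $-2\log(1-A)>0$ and imaginary part $2\pi$. By Hurwitz's theorem, $\Phi_i$ has a zero with positive real part for $i$ large.
\end{proof}

\end{document}
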